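\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Almost conserved partitions, confined couplings,\\ and a strongly robust hidden-variable theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hidden-variable theory, in the sense of Aaronson, assigns to each state and unitary on $\mathbb C^N$ a coupling of the Born distributions before and after the unitary acts. Aaronson, Bouland, Fitzsimons and Lee asked whether a theory can be strongly robust: an error $\delta$ in the state and the unitary should move the coupling by at most $\mathrm{poly}(\delta)\,\mathrm{polylog}(N)$ in total variation. The difficulty is to achieve this together with indifference, which forbids transitions between distinct blocks of the unitary.

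We construct such a theory. It is indifferent, symmetric and product commutative, and its modulus of continuity is $C_\alpha\sqrt{\log N}\,(\delta\log N)^\alpha$ for every $\alpha<1/2$. On $n$ qubits it therefore tolerates errors of size $n^{-2-\varepsilon}$, whereas the usual robustness axiom only covers errors exponentially small in $n$. The proof rests on the existence of a single coupling that almost respects every almost conserved partition of the basis.

We also show that no indifferent theory tolerates errors of size $80/n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Quantum mechanics gives the distribution of a measurement in a fixed basis at each time, but no joint distribution at two different times. Hidden-variable theories supply one. Aaronson \cite{A} studied them axiomatically in finite dimension, and used them to define a model of computation in which the whole history of the hidden variable can be inspected; see also \cite{ABFL,AGIMR}.

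Two of his axioms are central. \emph{Indifference} says that the hidden variable never moves between two blocks of a block-diagonal unitary. \emph{Robustness} says that the joint distribution is stable under errors that are inverse polynomial in the dimension $N$. These axioms pull in opposite directions, since an arbitrarily small error can destroy the block structure. Aaronson proved that they are nevertheless compatible.

For $n$ qubits we have $N=2^n$, so robustness only concerns exponentially small errors. Aaronson, Bouland, Fitzsimons and Lee \cite[Appendix A]{ABFL} introduced \emph{strong robustness}, in which the dependence on $N$ must be polylogarithmic, and left open whether a theory with this property exists. Without indifference the independent coupling would do. The problem is to keep indifference, and to our knowledge no indifferent theory was known whose modulus of continuity grows more slowly than a power of $N$.

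We answer the question affirmatively. Let $P(\rho,U)$ denote the joint distribution that our theory assigns to a state $\rho$ and a unitary $U$, and put
\begin{equation}\label{delta}
\delta=\tfrac12\|\rho-\tilde\rho\|_1+\|U-\tilde U\|,
\end{equation}
where $\|\cdot\|_1$ is the trace norm and $\|\cdot\|$ the operator norm. We prove that, for every $0<\alpha<1/2$ and every $N\ge2$,
\begin{equation}\label{main}
\dtv\big(P(\rho,U),P(\tilde\rho,\tilde U)\big)\le C_\alpha\sqrt{\log N}\;(\delta\log N)^\alpha .
\end{equation}

The obstacle is that one unitary may be close to many block-diagonal unitaries with unrelated blocks. Its coupling must then almost respect all these block structures at once. Exact block structures have a common refinement which is again exact. For approximate ones the errors add up, and there may be far too many of them to refine.

We overcome this by duality. It is enough to handle one probability distribution on block structures at a time, and such a distribution is adequately represented, at a given resolution, by $O(\log N)$ samples. The same argument shows that an approximate solution can be improved without moving it far. This is what allows us to obtain exact indifference in a stable way.

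Our results are the following.
\begin{itemize}
\item[(i)] Any coupling that almost respects the almost conserved partitions of the basis is close to one that respects them more accurately (Theorem~\ref{thm:improve}).
\item[(ii)] There is a nonempty convex set of indifferent couplings whose modulus of continuity depends only on $\delta\log N$ (Theorem~\ref{thm:sets}).
\item[(iii)] The element of maximal entropy of this set defines a symmetric, indifferent and product commutative theory satisfying \eqref{main} (Theorem~\ref{thm:main}).
\item[(iv)] Histories in this theory are stable under inverse polynomial gate errors, and search requires polynomially many resources when each query is a separate time step (Section~\ref{sec:histories}).
\item[(v)] In every indifferent theory, some error of size $80/n$ moves the coupling by at least $1/4$ (Theorem~\ref{thm:lower}).
\end{itemize}
By (iii) and (v), the largest error that an indifferent theory can tolerate on $n$ qubits lies between $n^{-2-o(1)}$ and $O(n^{-1})$. We do not determine the exact exponent.

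Section~\ref{sec:background} recalls the axioms and earlier work, and Section~\ref{sec:setting} fixes notation. Section~\ref{sec:confined} contains the transport estimate and the minimax argument. The theory is constructed in Section~\ref{sec:theory} and applied to histories in Section~\ref{sec:histories}. Appendix~\ref{app} proves the lower bound.

\section{Background and connections with hidden variables and optimal transport}\label{sec:background}

\subsection{Hidden-variable theories}

\subsubsection{The axioms}

Let $\rho$ be a density matrix and $U$ a unitary on $\mathbb C^N$. The Born distributions before and after $U$ are
\[
p_x=\rho_{xx},\qquad q_y=(U\rho U^*)_{yy}.
\]
A \emph{hidden-variable theory} \cite{A} assigns to every pair $(\rho,U)$, in every dimension, a Markov kernel $S(y|x)$ that maps $p$ to $q$. Then $P(x,y)=p_xS(y|x)$ is a coupling of $p$ and $q$, denoted by $P(\rho,U)$. We use four axioms.
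\begin{itemize}
\item \emph{Symmetry.} The theory commutes with relabelings of the basis.
\item \emph{Indifference.} Let $I,J$ be sets of inputs and outputs such that $U_{yx}=0$ whenever exactly one of $x\in I$ and $y\in J$ holds. Then $S(y|x)=0$ for all such $x,y$.
\item \emph{Robustness.} For every polynomial $r$ there is a polynomial $r'$ such that changing the entries of $\rho$ and $U$ by at most $1/r'(N)$ changes those of $P(\rho,U)$ by at most $1/r(N)$.
\item \emph{Product commutativity.} Start from a product state and apply $U_A\otimes I$ and $I\otimes U_B$ in succession. The joint law of the initial and final values of the hidden variable does not depend on the order.
\end{itemize}
We state the last axiom for joint laws, so it places no condition on inputs of probability zero.

\subsubsection{Known theories}

The product theory $P=p\otimes q$ is stable but not indifferent. The theory of Dieks \cite{Di} uses the independent coupling inside each minimal block of $U$. It is indifferent but discontinuous. Aaronson's flow theory chooses a coupling subject to the capacities $P(x,y)\le|U_{yx}|$, and is both indifferent and robust. His Schr\"odinger theory rescales the rows and columns of the matrix $(|U_{yx}|)$ until the marginals are correct. It is indifferent and product commutative, and its robustness was the main open problem of \cite{A}. The robustness axiom and its relation with matrix scaling are the subject of recent work by Malavolta, Nieuwboer, Ramachandran and Walter \cite{MNRW}. Our claim of novelty concerns the polylogarithmic dependence on $N$, and not the compatibility of the four axioms above.

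\subsection{Strong robustness}

Following \cite[Appendix A]{ABFL}, we call a theory \emph{strongly robust} if there are constants $C,\alpha,\beta>0$ such that
\[
\dtv\big(P(\rho,U),P(\tilde\rho,\tilde U)\big)\le C\,\delta^\alpha(\log N)^\beta
\]
for all $N\ge2$, with $\delta$ as in \eqref{delta}. This implies robustness.

\subsubsection{The choice of norm}

We measure the error in the unitary by the operator norm. Two weaker notions of closeness come to mind, and for both the answer is negative for elementary reasons. Let $H$ be the Hadamard transform on $n$ qubits and $Z_1$ the phase flip of the first qubit. The entries of $H$ and $HZ_1$ differ by at most $2/\sqrt N$, but these unitaries send the uniform superposition to different basis vectors. So entrywise closeness is insufficient for any theory. Closeness on the given state is insufficient for any indifferent theory. Indeed, the identity and the bit flip both fix $(|0\rangle+|1\rangle)/\sqrt2$, and indifference forces the hidden variable to stay under the first and to move under the second.

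\subsubsection{The moduli of the entries}

The flow and Schr\"odinger theories see $U$ through the numbers $|U_{yx}|$. To see why this is unsuitable here, take $\rho=I/N$ and
\[
U=\cos t\,I+i\sin t\,H,\qquad \sin t=N^{-1/4}.
\]
This unitary is within $O(N^{-1/4})$ of the identity, but all its entries have modulus at least $N^{-3/4}$. The capacities therefore exclude no coupling at all. Moreover, the rows and columns of $(|U_{yx}|)$ have a common sum, which is at least $N^{1/4}$. So the Schr\"odinger theory leaves the hidden variable in place with probability at most $N^{-1/4}$. We shall instead see $U$ through the operator norms of its off-block parts.

\subsection{Transport duality and random partitions}

We need one coupling that makes many disagreement probabilities small. We obtain it by applying Kantorovich--Rubinstein duality to each weighted sum of these probabilities, and then exchanging the weights and the coupling by the minimax theorem. Chazottes, Collet and Redig \cite[Section 4]{CCR} use this combination for the coordinates of a product space. Here the coordinates are replaced by all partitions of the basis.

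For a fixed weighted sum we intersect random partitions, as in locality-sensitive hashing \cite{IM}. We then bound the transport cost along the resulting nested partitions, as in Dudley \cite{Du69}.

\section{Couplings, partitions and defects}\label{sec:setting}

Let $X$ and $Y$ be disjoint copies of $\{1,\dots,N\}$, indexing inputs and outputs, and put $\Omega=X\sqcup Y$. We regard $p$ and $q$ as measures on $\Omega$, carried by $X$ and $Y$ respectively. The set of their couplings, which are probability measures on $X\times Y$, is denoted by $\cC(p,q)$. Total variation distance is half the $\ell^1$ distance, and logarithms are natural. We fix an integer
\[
L\ge\log(4N^2).
\]
The theory will use the smallest such integer, so that $L=O(\log N)$.

Let $\pi$ be a partition of $\Omega$. We write $u\sim_\pi v$ when $u$ and $v$ lie in the same cell, and $\pi\vee\pi'$ for the common refinement of two partitions. For an $N\times N$ matrix $M$, let $M_\pi$ be the matrix with entries $M_{yx}\mathbf 1_{\{x\sim_\pi y\}}$.

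\begin{definition}[Defect and leakage]
The \emph{defect} of $\pi$ for $U$, and the \emph{leakage} of a coupling $P$ through $\pi$, are
\[
c_U(\pi)=\|U-U_\pi\|,\qquad P[\pi]=P\{(x,y):x\not\sim_\pi y\}.
\]
\end{definition}

Indifference forbids leakage through the partitions of defect zero. We think of a partition of small defect as almost conserved.

\begin{lemma}\label{lem:defect}
For all partitions $\pi,\pi'$ and all unitaries $U,\tilde U$:
\begin{enumerate}[label=(\alph*)]
\item $c_U(\pi\vee\pi')\le c_U(\pi)+c_U(\pi')$;
\item $|c_U(\pi)-c_{\tilde U}(\pi)|\le2\|U-\tilde U\|$;
\item if $g:\Omega\to[0,1]$ is constant on the cells of $\pi$, then $p(g)-q(g)\le c_U(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to permutations of rows and columns, $M_\pi$ is a direct sum of submatrices of $M$. Hence $\|M_\pi\|\le\|M\|$. Applied to $M=U-\tilde U$, this gives (b). It also gives (a), because
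\[
U-U_{\pi\vee\pi'}=(U-U_\pi)+(U-U_{\pi'})_\pi .
\]
For (c), let $G_X$ and $G_Y$ be the diagonal matrices given by $g-\frac12$ on $X$ and on $Y$. They have norm at most $\frac12$, and $U_\pi G_X=G_YU_\pi$. Therefore
\[
p(g)-q(g)=\tr\big(\rho\,U^*(UG_X-G_YU)\big)\le\|(U-U_\pi)G_X-G_Y(U-U_\pi)\|\le c_U(\pi).\qedhere
\]
\end{proof}

We use four classical facts, all on finite sets. Let $\mathsf H$ denote Shannon entropy and $h$ the binary entropy function.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Kantorovich--Rubinstein duality} \cite[Theorem 11.8.2]{Du}. Let $d$ be a pseudo-distance, and let $\mu,\nu$ be nonnegative measures of equal mass. The minimum of $\int d\dd P$ over nonnegative measures $P$ with marginals $\mu,\nu$ equals the maximum of $\mu(f)-\nu(f)$ over $1$-Lipschitz functions $f$.
\item \emph{The minimax theorem.} For a bi-affine function on a product of two nonempty compact convex subsets of Euclidean spaces, $\min\max=\max\min$.
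\item \emph{Continuity of entropy} \cite{Au}. If $P,Q$ are probability measures on a set of $m$ points and $\dtv(P,Q)\le\eta\le\frac12$, then $|\mathsf H(P)-\mathsf H(Q)|\le\eta\log m+h(\eta)$.
\item If $P$ maximizes $\mathsf H$ over a convex set containing $Q$, then $\mathsf H(P)-\mathsf H(Q)\ge2\,\dtv(P,Q)^2$. This is Csisz\'ar's Pythagorean inequality \cite{Cs} followed by Pinsker's inequality.
\end{enumerate}

\section{Transport costs and confined couplings}\label{sec:confined}

In this section $(\rho,U)$ is fixed and we write $c=c_U$.

\subsection{The transport cost of a random partition}

For a probability measure $\lambda$ on the finite set of partitions of $\Omega$, define
\[
d_\lambda(u,v)=\lambda\{\pi:u\not\sim_\pi v\},\qquad c(\lambda)=\sum_\pi\lambda(\pi)\,c(\pi).
\]
Then $d_\lambda$ is a pseudo-distance on $\Omega$ bounded by $1$, and
\begin{equation}\label{mix}
\int d_\lambda\dd P=\sum_\pi\lambda(\pi)\,P[\pi].
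\end{equation}
Let $W_\lambda$ be the minimum of \eqref{mix} over $P\in\cC(p,q)$.

\begin{proposition}\label{prop:transport}
For every $\lambda$ and every integer $J\ge0$,
\[
W_\lambda\le2^{-J}+4JL\,c(\lambda).
\]
\end{proposition}

\begin{proof}
Let $\pi_1,\pi_2,\dots$ be independent with law $\lambda$. Let $\sigma_0$ be the partition with one cell, and put
\[
\sigma_j=\pi_1\vee\dots\vee\pi_{2^jL},\qquad j\ge1.
\]
Let $\mathcal E$ be the event that, for all $j\geq0$, every cell of $\sigma_j$ has $d_\lambda$-diameter at most $2^{-j}$.

Fix $u,v$ with $d_\lambda(u,v)>0$, and let $j$ be the least index with $d_\lambda(u,v)>2^{-j}$. Since the partitions are nested, this pair violates $\mathcal E$ only if $u\sim_{\sigma_j}v$. This has probability $(1-d_\lambda(u,v))^{2^jL}\le e^{-L}$. There are fewer than $2N^2$ pairs, so $\mathcal E$ has probability at least $\frac12$.

By Lemma~\ref{lem:defect}(a), $\E\,c(\sigma_j)\le2^jL\,c(\lambda)$. We can therefore fix a realization in $\mathcal E$ such that
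\begin{equation}\label{good}
\sum_{j=1}^J2^{-j}c(\sigma_j)\le2JL\,c(\lambda).
\end{equation}

Let $f$ be $1$-Lipschitz for $d_\lambda$, and let $f_j(u)$ be the minimum of $f$ over the cell of $\sigma_j$ containing $u$. Then $f_0$ is constant and $0\le f-f_j\le2^{-j}$. The difference $f_j-f_{j-1}$ is constant on the cells of $\sigma_j$ and takes values in $[0,2^{1-j}]$. Lemma~\ref{lem:defect}(c) and \eqref{good} give
\[
p(f)-q(f)\le2^{-J}+\sum_{j=1}^J2^{1-j}c(\sigma_j)\le2^{-J}+4JL\,c(\lambda).
\]
We conclude by (F1).
\end{proof}

\subsection{Improving a confined coupling}

\begin{definition}[Confined coupling]
Let $a,b>0$. A coupling $P\in\cC(p,q)$ is \emph{$(a,b)$-confined} if
\[
P[\pi]\le a+b\,c(\pi)\qquad\text{for every partition $\pi$ of $\Omega$.}
\]
\end{definition}

The parameter $a$ measures the failure of indifference. The next theorem reduces it, at the price of a larger $b$ and of a displacement proportional to $a$.

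\begin{theorem}\label{thm:improve}
Let $P$ be $(a,b)$-confined, and let $m\ge1$ and $J\ge0$ be integers. There is a coupling $P'\in\cC(p,q)$ with $\dtv(P,P')\le(m+1)a$ which is $(a',b')$-confined, where
\[
a'=\frac{2a}{m}+2^{-J},\qquad b'=2b+4JL.
\]
\end{theorem}

We first treat one measure $\lambda$ at a time.

\begin{lemma}\label{lem:one}
Under the same assumptions, for every $\lambda$ there is $P_\lambda\in\cC(p,q)$ such that
\[
\dtv(P,P_\lambda)\le(m+1)a\qquad\text{and}\qquad\int d_\lambda\dd P_\lambda\le a'+b'c(\lambda).
\]
\end{lemma}

\begin{proof}
Write $d=d_\lambda$. If $b\,c(\lambda)\ge a$, then \eqref{mix} gives $\int d\dd P\le2b\,c(\lambda)$, and we take $P_\lambda=P$. Assume from now on that $b\,c(\lambda)<a$.

Apply the confinement of $P$ to the common refinement of $m$ independent partitions with law $\lambda$, and take expectations. By Lemma~\ref{lem:defect}(a),
\begin{equation}\label{join}
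\int\big(1-(1-d)^m\big)\dd P\le a+mb\,c(\lambda)\le(m+1)a.
\end{equation}
Let $P_0=(1-d)^mP$, with marginals $p_0\le p$ and $q_0\le q$. Since $(1+md)(1-d)^m\le1$, the first inequality in \eqref{join} gives
\begin{equation}\label{kept}
\int d\dd P_0\le\frac1m\int\big(1-(1-d)^m\big)\dd P\le\frac am+b\,c(\lambda).
\end{equation}

We keep $P_0$ and couple the remaining mass afresh. For every $1$-Lipschitz $f$,
\[
(p-p_0)(f)-(q-q_0)(f)=p(f)-q(f)-\int\big(f(x)-f(y)\big)\dd P_0\le W_\lambda+\int d\dd P_0 .
\]
By (F1), there is a nonnegative measure $P_1$ with marginals $p-p_0$ and $q-q_0$ such that $\int d\dd P_1\le W_\lambda+\int d\dd P_0$.

Put $P_\lambda=P_0+P_1\in\cC(p,q)$. Both $P$ and $P_\lambda$ dominate $P_0$, so \eqref{join} gives $\dtv(P,P_\lambda)\le(m+1)a$. Finally, by \eqref{kept} and Proposition~\ref{prop:transport},
\[
\int d\dd P_\lambda\le\frac{2a}m+2b\,c(\lambda)+W_\lambda\le a'+b'c(\lambda).\qedhere
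\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:improve}]
The set $\mathcal B=\{Q\in\cC(p,q):\dtv(P,Q)\le(m+1)a\}$ is compact and convex, and the function
\[
F(Q,\lambda)=\sum_\pi\lambda(\pi)\big(Q[\pi]-b'c(\pi)\big)
\]
is bi-affine. Lemma~\ref{lem:one} says that $\max_\lambda\min_{Q\in\mathcal B}F(Q,\lambda)\le a'$. By (F2), some $P'\in\mathcal B$ satisfies $F(P',\lambda)\le a'$ for all $\lambda$. Taking point masses for $\lambda$ shows that $P'$ is $(a',b')$-confined.
\end{proof}

\section{Admissible couplings and the theory of maximal entropy}\label{sec:theory}

\subsection{Admissible sequences}

For $k\ge0$, put
\[
a_k=2^{-k^2},\qquad b_k=12\cdot3^kL,\qquad s_k=2^{8-(k-1)^2}.
\]
Since $s_1=2s_0$ and $s_{k+1}\le s_k/2$ for $k\ge1$, we have $\sum_{i\ge k}s_i\le5s_k$ for all $k$.

\begin{definition}[Admissible sequences and couplings]
A sequence $(P_k)_{k\ge0}$ in $\cC(p,q)$ is \emph{admissible} for $(\rho,U)$ if, for all $k\ge0$,
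\[
P_k\text{ is $(a_k,b_k)$-confined}\qquad\text{and}\qquad\dtv(P_k,P_{k+1})\le s_k .
\]
We denote by $\cK_L(\rho,U)$ the set of limits of admissible sequences.
\end{definition}

The second condition alone implies that the limit $P_\infty$ exists and that
\begin{equation}\label{tail}
\dtv(P_k,P_\infty)\le5s_k .
\end{equation}
The first condition is void for $k=0$, because $a_0=1$. The parameters are chosen so that a sequence can always be continued, with room to spare.

\begin{lemma}\label{lem:continue}
Let $Q_j$ be $(2a_j,b_j)$-confined. There are couplings $Q_k\in\cC(p,q)$, $k>j$, such that $Q_k$ is $(a_k/2,b_k)$-confined and $\dtv(Q_{k-1},Q_k)\le s_{k-1}$.
\end{lemma}

\begin{proof}
Suppose that $Q_k$ is $(2a_k,b_k)$-confined. Apply Theorem~\ref{thm:improve} with $m=2^{2k+5}$ and $J=(k+1)^2+2$. Then
\[
a'=\frac{4a_k}m+2^{-J}=\frac{a_{k+1}}2 .
\]
Since $J\le3^{k+1}$, we have $b'=2b_k+4JL\le3b_k=b_{k+1}$. The displacement is at most $2(m+1)a_k\le4ma_k=s_k$. The lemma follows by induction.
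\end{proof}

\begin{proposition}\label{prop:K}
The set $\cK_L(\rho,U)$ is nonempty, convex and compact. If $P\in\cK_L(\rho,U)$ and $c_U(\pi)=0$, then $P[\pi]=0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:continue}, started from $Q_0=p\otimes q$, produces an admissible sequence. The admissible sequences form a closed convex subset of the compact space $\cC(p,q)^{\mathbb N}$. On this subset the limit map is affine, and it is continuous by \eqref{tail}. This proves the first assertion. If $c_U(\pi)=0$, then $P_k[\pi]\le a_k\to0$.
\end{proof}

\subsection{Continuity of the admissible set}

\begin{theorem}\label{thm:sets}
For every $0<\gamma<1$ there is a constant $C_\gamma$, depending only on $\gamma$, with the following property. Let $(\rho,U)$ and $(\tilde\rho,\tilde U)$ be at distance $\delta$ in the sense of \eqref{delta}. Then every element of $\cK_L(\rho,U)$ is within total variation distance $C_\gamma(L\delta)^\gamma$ of an element of $\cK_L(\tilde\rho,\tilde U)$.
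\end{theorem}

\begin{proof}
We may assume $0<L\delta\le1$. Let $(P_k)$ be admissible for $(\rho,U)$, and let $\tilde p,\tilde q$ be the Born distributions of $(\tilde\rho,\tilde U)$.

\emph{Step 1: correcting the marginals.} We have $\dtv(p,\tilde p)\le\delta$ and $\dtv(q,\tilde q)\le\delta$. Maximal couplings provide Markov kernels that take $p$ to $\tilde p$ and $q$ to $\tilde q$, each moving a mass at most $\delta$. Apply them independently to the two coordinates of $P_k$, and call the result $Q_k\in\cC(\tilde p,\tilde q)$. The same kernels are used for all $k$, so
\[
\dtv(Q_k,Q_{k+1})\le s_k,\qquad\dtv(Q_k,P_k)\le2\delta .
\]
Put $e_k=4\delta b_k$. By Lemma~\ref{lem:defect}(b), for every $\pi$,
\begin{equation}\label{violation}
Q_k[\pi]\le a_k+b_k\big(c_{\tilde U}(\pi)+2\delta\big)+2\delta\le a_k+e_k+b_k\,c_{\tilde U}(\pi).
\end{equation}
From now on, confinement refers to $(\tilde\rho,\tilde U)$.

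\emph{Step 2: removing the excess $e_k$.} Define
\[
\theta_0=0,\qquad\theta_k=\min\{1,2e_k/a_k\}\quad(k\ge1),\qquad\omega_j=\theta_{j+1}-\theta_j .
\]
The sequence $(\theta_k)$ is nondecreasing and eventually equal to $1$. Thus $(\omega_j)_{j\ge0}$ is a finitely supported probability vector.

If $\omega_j>0$, then $Q_j$ is $(2a_j,b_j)$-confined. This is automatic for $j=0$. For $j\ge1$ it follows from \eqref{violation}, because $\theta_j<1$ implies $e_j<a_j/2$. For each such $j$, let $(Q^{(j)}_k)_{k\ge0}$ be the sequence that agrees with $(Q_k)$ up to index $j$ and is then continued by Lemma~\ref{lem:continue}. Set
\[
\tilde P_k=\sum_j\omega_j\,Q_k^{(j)} .
\]
By convexity, $\dtv(\tilde P_k,\tilde P_{k+1})\le s_k$. The terms with $j\ge k$ equal $Q_k$ and have total weight $1-\theta_k$. The other terms are $(a_k/2,b_k)$-confined. Hence, for $k\ge1$ and every $\pi$,
\[
\tilde P_k[\pi]-b_k\,c_{\tilde U}(\pi)\le(1-\theta_k)(a_k+e_k)+\theta_k\frac{a_k}2\le a_k ,
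\]
where the last inequality holds both for $\theta_k=1$ and for $\theta_k=2e_k/a_k$. So $(\tilde P_k)$ is admissible for $(\tilde\rho,\tilde U)$.

\emph{Step 3: comparing the limits.} By \eqref{tail}, both $Q_\infty$ and $Q^{(j)}_\infty$ are within $5s_j$ of $Q_j$. Using $\omega_j\le\theta_{j+1}\le(2e_{j+1}/a_{j+1})^\gamma$, we get
\[
\dtv(P_\infty,\tilde P_\infty)\le2\delta+10\sum_j\omega_js_j\le2\delta+10\,(96L\delta)^\gamma\sum_{j\ge0}3^{\gamma(j+1)}\,2^{\gamma(j+1)^2+8-(j-1)^2}.
\]
The series converges because $\gamma<1$, and $\delta\le(L\delta)^\gamma$.
\end{proof}

\subsection{The theory and its axioms}

\begin{definition}[Theory of maximal entropy]
Let $P_L(\rho,U)$ be the element of $\cK_L(\rho,U)$ of maximal entropy. In dimension $N$, we put
\[
P(\rho,U)=P_L(\rho,U),\qquad L=\lceil\log(4N^2)\rceil .
\]
The transition kernel is $S(y|x)=P(x,y)/p_x$ if $p_x>0$, and $S(y|x)=|U_{yx}|^2$ if $p_x=0$.
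\end{definition}

The maximizer exists and is unique by Proposition~\ref{prop:K} and the strict concavity of entropy.

\begin{theorem}\label{thm:main}
The theory of maximal entropy is symmetric, indifferent and product commutative. For every $0<\alpha<1/2$ it satisfies \eqref{main}, with a constant $C_\alpha$ depending only on $\alpha$. In particular, it is strongly robust.
\end{theorem}

Product commutativity will follow from the next lemma. For a probability vector $w$, let $\Delta_w$ be the diagonal coupling of $w$ with itself.

\begin{lemma}\label{lem:product}
Let $\mathbb C^N=\mathbb C^{N_A}\otimes\mathbb C^{N_B}$ and $L\ge\log(4N^2)$, and let $w$ be the diagonal of $\rho_B$. Then
\[
P_L(\rho_A\otimes\rho_B,\,U_A\otimes I)=P_L(\rho_A,U_A)\otimes\Delta_w .
\]
\end{lemma}

\begin{proof}
Write $U=U_A\otimes I$, $\cK=\cK_L(\rho_A\otimes\rho_B,U)$ and $\cK_A=\cK_L(\rho_A,U_A)$.

A partition for the system $A$ lifts to a partition for the whole system by ignoring the $B$-label, and the lift has the same defect. So the $A$-marginals of an admissible sequence are admissible, and the $A$-marginal of any $P\in\cK$ belongs to $\cK_A$. The partition by $B$-labels has defect zero, so the $B$-marginal of $P$ is $\Delta_w$ by Proposition~\ref{prop:K}. By subadditivity of entropy,
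\begin{equation}\label{subadd}
\mathsf H(P)\le\mathsf H\big(P_L(\rho_A,U_A)\big)+\mathsf H(w)\qquad\text{for all }P\in\cK .
\end{equation}

Conversely, let $(P_k)$ be admissible for $(\rho_A,U_A)$. Let $\pi$ be a partition for the whole system, and let $\pi_z$ be its restriction to the inputs and outputs with $B$-label $z$. Then $U-U_\pi$ is the direct sum of the matrices $U_A-(U_A)_{\pi_z}$, so $c_{U_A}(\pi_z)\le c_U(\pi)$. Therefore
\[
(P_k\otimes\Delta_w)[\pi]=\sum_zw_z\,P_k[\pi_z]\le a_k+b_k\,c_U(\pi),
\]
and the sequence $(P_k\otimes\Delta_w)$ is admissible. It follows that $P_L(\rho_A,U_A)\otimes\Delta_w$ belongs to $\cK$. It attains the bound \eqref{subadd}, so it is the maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every step of the construction commutes with relabelings, which gives symmetry. For indifference, let $I,J$ be as in the axiom. The partition of $\Omega$ into $I\sqcup J$ and its complement has defect zero. Proposition~\ref{prop:K} then handles the inputs with $p_x>0$, and the definition of $S$ handles the others.

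By Lemma~\ref{lem:product} and its analogue for $I\otimes U_B$, either order of application gives the joint law $P_L(\rho_A,U_A)\otimes P_L(\rho_B,U_B)$ for the initial and final values. This is product commutativity.

It remains to prove \eqref{main}. Fix $\gamma\in(2\alpha,1)$ and put $\eta=C_\gamma(L\delta)^\gamma$. If $\eta>\frac12$, then \eqref{main} holds for a large enough $C_\alpha$, so assume $\eta\le\frac12$. Write $P=P(\rho,U)$ and $\tilde P=P(\tilde\rho,\tilde U)$. Theorem~\ref{thm:sets}, applied in both directions, gives $Q\in\cK_L(\rho,U)$ and $\tilde Q\in\cK_L(\tilde\rho,\tilde U)$ with
\[
\dtv(Q,\tilde P)\le\eta,\qquad\dtv(\tilde Q,P)\le\eta .
\]
Put $\kappa=\eta L+h(\eta)$. By (F3) and the maximality of $\tilde P$,
\[
\mathsf H(Q)\ge\mathsf H(\tilde P)-\kappa\ge\mathsf H(\tilde Q)-\kappa\ge\mathsf H(P)-2\kappa .
\]
By (F4), $\dtv(P,Q)\le\sqrt\kappa$. Hence
\[
\dtv(P,\tilde P)\le\eta+\sqrt{\eta L+h(\eta)} .
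\]
Since $2\alpha/\gamma<1$, both $\eta$ and $h(\eta)$ are at most a constant times $\eta^{2\alpha/\gamma}$. The right-hand side is therefore at most a constant times $\sqrt L\,(L\delta)^\alpha$. As $L=O(\log N)$, this is \eqref{main}.
\end{proof}

\section{Histories of the hidden variable}\label{sec:histories}

Let $\rho_0$ be a state on $n$ qubits, let $U_1,\dots,U_T$ be unitaries, and put $\rho_t=U_t\rho_{t-1}U_t^*$. The \emph{history} is the Markov chain $(v_0,\dots,v_T)$ in which $(v_{t-1},v_t)$ has law $P_t=P(\rho_{t-1},U_t)$. Throughout this section we use the theory of maximal entropy and fix $0<\alpha<1/2$. The constant $C_\alpha$ may change from line to line. The right-hand side of \eqref{main} is at most $C_\alpha n\delta^\alpha$.

By \cite[Section 5]{ABFL}, the laws $\mathcal H,\tilde{\mathcal H}$ of any two Markov chains with two-time marginals $P_t,\tilde P_t$ satisfy
\begin{equation}\label{markov}
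\dtv(\mathcal H,\tilde{\mathcal H})\le2\sum_{t=1}^T\dtv(P_t,\tilde P_t).
\end{equation}
A first consequence is that gates need only be implemented to inverse polynomial precision.

\begin{proposition}
If each $U_t$ is replaced by a unitary $\tilde U_t$ with $\|U_t-\tilde U_t\|\le\varepsilon$, then the law of the history changes by at most $C_\alpha\,nT\,(T\varepsilon)^\alpha$ in total variation.
\end{proposition}

\begin{proof}
At step $t$ the distance \eqref{delta} is at most $t\varepsilon$. Apply \eqref{main} and \eqref{markov}.
\end{proof}

Strong robustness was proposed in \cite{ABFL} as a route to a lower bound for search. We carry out their argument for algorithms in which each $U_t$ is either independent of the function $f:\{1,\dots,M\}\to\{0,1\}$, or is a single query
\[
|z,b,w\rangle\mapsto|z,b\oplus f(z),w\rangle .
\]
The initial state is pure and independent of $f$. Let $\mathcal H$ be the law of the history for $f=0$, and $\mathcal H^z$ its law for $f=\mathbf 1_{\{z\}}$.

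\begin{proposition}\label{prop:search}
For every such algorithm,
\[
\frac1M\sum_{z=1}^M\dtv(\mathcal H,\mathcal H^z)\le C_\alpha\,nT\Big(\frac T{\sqrt M}\Big)^\alpha .
\]
Consequently, detecting a marked item from the history with bounded error requires $n+T\ge M^{1/10-o(1)}$.
\end{proposition}

\begin{proof}
Let $\psi_t$ and $\psi_t^z$ be the state vectors in the two cases. If step $t$ is a query, let $\mu_t(z)$ be the probability that the query register of $\psi_{t-1}$ holds $z$. Otherwise let $\mu_t(z)=0$. As in the hybrid argument of \cite{BBBV}, step $t$ increases the distance between the two state vectors by at most $2\sqrt{\mu_t(z)}$. So, for all $t$,
\[
\|\psi_t-\psi_t^z\|\le D_z:=2\sum_{s=1}^T\sqrt{\mu_s(z)} .
\]
By the Cauchy--Schwarz inequality, the average of $D_z$ over $z$ is at most $2T/\sqrt M$. The trace distance between two pure states is at most the distance between their vectors.

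At a step that is not a query, \eqref{main} gives $\dtv(P_t,P_t^z)\le C_\alpha nD_z^\alpha$. At a query, indifference forces the hidden variable to follow the permutation, so
\[
\dtv(P_t,P_t^z)\le\min\{1,D_z+\mu_t(z)\}\le2D_z^\alpha .
\]
Now use \eqref{markov} and Jensen's inequality. Bounded error requires $nT^{1+\alpha}\ge M^{\alpha/2}/C_\alpha$, and the last assertion follows by letting $\alpha\to1/2$.
\end{proof}

\begin{remark}
The model of \cite{A} also allows one step to contain queries together with other gates. The unitaries for $f=0$ and $f=\mathbf 1_{\{z\}}$ need then be neither permutations nor close in operator norm. Proposition~\ref{prop:search} does not cover such algorithms, and we claim no lower bound for them.
\end{remark}

\appendix

\section{Failure of dimension-free robustness}\label{app}

We show that the dependence on the dimension in \eqref{main} cannot be removed, whatever the theory. The example uses the two code states of a Calderbank--Shor--Steane code \cite{CS,St}. We rotate one into the other by an angle that decreases slowly with the number of phase errors.

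\begin{theorem}\label{thm:lower}
For all large $n$ there are a pure state $\rho$ and unitaries $U,V_1,\dots,V_n$ on $n$ qubits, with $\|U-V_j\|\le80/n$ for all $j$, such that every indifferent theory satisfies
\[
\max_j\,\dtv\big(P(\rho,U),P(\rho,V_j)\big)\ge\frac14 .
\]
\end{theorem}

\begin{proof}
Put $r=\lfloor n/100\rfloor$, and write $|e|$ for the Hamming weight of $e\in\mathbb F_2^n$. Let $\Gamma$ be the span of $\lceil0.15n\rceil$ independent uniform vectors of $\mathbb F_2^n$. A given nonzero vector is orthogonal to $\Gamma$ with probability at most $2^{-0.15n}$, and at most $2^{0.142n}$ vectors have weight at most $2r$. So we can fix $\Gamma$ such that no nonzero vector of weight at most $2r$ is orthogonal to it. A ball of radius $n/4$ has at most $2^{0.812n}$ points. For large $n$ there is therefore a vector $w$ at distance more than $n/4$ from $\Gamma$.

For $e\in\mathbb F_2^n$, define
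\[
u_e=|\Gamma|^{-1/2}\sum_{x\in\Gamma}(-1)^{e\cdot x}|x\rangle,\qquad
v_e=|\Gamma|^{-1/2}\sum_{x\in\Gamma+w}(-1)^{e\cdot x}|x\rangle .
\]
By the choice of $\Gamma$ and $w$, the vectors $u_e,v_e$ with $|e|\le r$ are orthonormal. Put
\[
R_e=v_eu_e^*-u_ev_e^*,\qquad\vartheta(k)=\frac\pi2\Big(1-\frac kr\Big)_+,\qquad A=\sum_e\vartheta(|e|)\,R_e .
\]
The matrix $A$ is skew-symmetric, and $U=\exp(A)$ maps $u_0$ to $v_0$. We take $\rho=u_0u_0^*$.

Let $Z_j$ be the phase flip of the $j$th qubit, and let $\mathbf e_j$ be the $j$th unit vector of $\mathbb F_2^n$. Then $Z_jR_eZ_j=R_{e+\mathbf e_j}$, so
\[
A-Z_jAZ_j=\sum_{|e|\le r}\big(\vartheta(|e|)-\vartheta(|e+\mathbf e_j|)\big)R_e .
\]
The terms act on mutually orthogonal planes, so this matrix has norm at most $\pi/(2r)$. Put
\[
A_j=\tfrac12(A+Z_jAZ_j),\qquad V_j=\exp(A_j).
\]
Then $V_j$ is unitary and commutes with $Z_j$. For large $n$,
\[
\|U-V_j\|\le\|A-A_j\|\le\frac\pi{4r}\le\frac{80}n .
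\]

By indifference, the $j$th bit never changes under $P(\rho,V_j)$. Under $P(\rho,U)$, the input lies in $\Gamma$ and the output in $\Gamma+w$, so more than $n/4$ bits change. Some bit $j$ therefore changes with probability at least $1/4$, which proves the theorem.
\end{proof}

\begin{remark}
The same argument applies to any element of $\cK_L(\rho,U)$: for some $j$, it is at distance at least $1/4$ from $\cK_L(\rho,V_j)$. The scale $\delta\asymp1/\log N$ in Theorem~\ref{thm:sets} is therefore optimal. The remaining factor $\sqrt{\log N}$ in \eqref{main} comes only from selecting one point of the admissible set.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} S. Aaronson, Quantum computing and hidden variables, \emph{Phys. Rev. A} 71 (2005), 032325. See also arXiv:quant-ph/0408035 and arXiv:quant-ph/0408119.

\bibitem{ABFL} S. Aaronson, A. Bouland, J. Fitzsimons, M. Lee, The space ``just above'' BQP, \emph{Proc. ITCS} (2016). arXiv:1412.6507.

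\bibitem{AGIMR} S. Aaronson, S. Grewal, V. Iyer, S. C. Marshall, R. Ramachandran, PDQMA = DQMA = NEXP: QMA with hidden variables and non-collapsing measurements, arXiv:2403.02543.

\bibitem{Au} K. M. R. Audenaert, A sharp continuity estimate for the von Neumann entropy, \emph{J. Phys. A} 40 (2007), 8127--8136.

\bibitem{BBBV} C. H. Bennett, E. Bernstein, G. Brassard, U. Vazirani, Strengths and weaknesses of quantum computing, \emph{SIAM J. Comput.} 26 (1997), 1510--1523.

\bibitem{CS} A. R. Calderbank, P. W. Shor, Good quantum error-correcting codes exist, \emph{Phys. Rev. A} 54 (1996), 1098--1105.

\bibitem{CCR} J.-R. Chazottes, P. Collet, F. Redig, Gaussian concentration, integral probability metrics, and coupling functionals for infinite lattice systems, arXiv:2603.17861.

\bibitem{Cs} I. Csisz\'ar, $I$-divergence geometry of probability distributions and minimization problems, \emph{Ann. Probab.} 3 (1975), 146--158.

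\bibitem{Di} D. Dieks, Modal interpretation of quantum mechanics, measurements, and macroscopic behavior, \emph{Phys. Rev. A} 49 (1994), 2290--2300.

\bibitem{Du69} R. M. Dudley, The speed of mean Glivenko--Cantelli convergence, \emph{Ann. Math. Statist.} 40 (1969), 40--50.

\bibitem{Du} R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{IM} P. Indyk, R. Motwani, Approximate nearest neighbors: towards removing the curse of dimensionality, \emph{Proc. STOC} (1998), 604--613.

\bibitem{MNRW} G. Malavolta, H. Nieuwboer, A. Ramachandran, M. Walter, Robustness of hidden-variable theories and matrix scaling, arXiv:2609.14519.

\bibitem{St} A. Steane, Multiple-particle interference and quantum error correction, \emph{Proc. R. Soc. Lond. A} 452 (1996), 2551--2577.

\end{thebibliography}

\end{document}
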